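\documentclass[a4paper]{article}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\La}{\mathcal L}
\newcommand{\I}{\mathcal I}
\newcommand{\Pref}{\mathrm{Pref}}
\newcommand{\inn}{\mathsf{in}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\face}{\mathsf{face}}
\newcommand{\diag}{\mathsf{diag}}
\newcommand{\swap}{\mathsf{swap}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\last}{\mathrm{last}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\per}[1]{{}^{\omega}\!#1}

\title{Sortable Languages}
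\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section*{Introduction}

Sort the prefixes of a string co-lexicographically, comparing them from the last letter backwards. The prefixes that end with a given pattern become consecutive, and appending the same letter to two prefixes keeps them in the same order. The Burrows-Wheeler Transform \cite{BW94} and the indexes built on it rest on these two facts. Gagie, Manzini, and Sir\'en \cite{GMS17} extended them to labelled graphs, and Alanko, D'Agostino, Policriti, and Prezza \cite{ADPP21} to regular languages. A \emph{Wheeler automaton} has its states arranged in a linear order in which
\begin{itemize}
\item[(i)] states entered by smaller letters come first, for a fixed order of the alphabet, and
\item[(ii)] two transitions with the same label never cross.
\end{itemize}

Condition (ii) is much older. The complete deterministic automata satisfying it are the \emph{ordered automata} introduced by Shyr and Thierrin in 1974 \cite{ST74}, and they accept the \emph{ordered languages}. Alanko et al.\ single out (i) as the difference between the two theories. With its help they decide in polynomial time whether the language of a DFA is Wheeler, and quadratic time is now known to suffice \cite{BCK23}.

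Later work has relaxed (i) in several ways, always meeting decidable problems. Whether some order of the alphabet makes a language Wheeler is NP-complete \cite{DMP23}, and whether every order does can be tested in quadratic time \cite{BCD25}. If the states may be partially ordered, the least width of a co-lexicographic order on a DFA for the language is computable \cite{CDPP23}. Whether one \emph{given} DFA can be ordered so as to satisfy (ii) is NP-complete \cite{Szy14}. At the end of this line lies the basic question: can we tell whether a regular language has \emph{any} deterministic automaton whose states can be sorted? The difficulty is that states of the minimum automaton may have to be split first. To our knowledge the question has remained unanswered since \cite{ST74}.

\medskip

Our main result is that \textbf{it is undecidable whether a regular language is ordered} (Theorem \ref{main}). This holds for languages given by DFAs over two letters. It also holds if incomplete automata are allowed, as they are in the Wheeler setting. In particular, no computable function bounds the number of states needed to sort a language that can be sorted.

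We then identify a part of (i) that is enough to restore decidability. Indexed pattern matching needs \emph{path coherence} \cite{GMS17}: letters must map intervals of states onto intervals. We prove that \textbf{it is decidable whether a regular language has a DFA satisfying both (ii) and path coherence} (Theorem \ref{coherent}). No order of the alphabet is involved, and the class is strictly larger than the Wheeler class.

Finally we return to (i) in full. Alanko et al.\ ask for a natural logic describing Wheeler languages, and for a finite set of operations generating them \cite[Section 5, Problems 2 and 3]{ADPP21}. We answer both questions (Theorem \ref{logic}). \textbf{Wheeler languages are exactly those defined by universal sentences in one variable}, once the positions of a word are equipped with their Burrows-Wheeler order. They are also the closure of $\{\epsilon\}$ under five kinds of operation.

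\medskip

The undecidability proof shows that the ways in which the copies of a few states interleave can encode unknown monotone maps, and that the absence of crossings can force these maps to satisfy any given equations. The general plan of passing through a word problem for finite structures goes back to Gurevich \cite{Gur66} and to Hall et al.\ \cite{HKMST97}. Their results do not apply to monotone maps, so we prove the one we need. Pin's problem on the pseudovariety generated by order-preserving maps (see \cite{Fer24}) is a different question. It concerns products of many ordered automata, while our argument depends on having a single order and says nothing about it.

\medskip

Section \emph{Basics} fixes the classes of automata under study. Section \emph{Monotone Automata and Equations} contains the two reductions behind the main theorem. Section \emph{Testing Sortability} proves that theorem and its decidable counterpart. Section \emph{Logic and Operations for Wheeler Languages} gives the two characterisations, and the last section lists what remains open.

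\section{Basics}

\subsection{Automata}

Maps are written on the right and composed from left to right. A DFA $\A=(Q,s,\delta,F)$ may have a partial transition function, and we write $q\alpha$ for $\delta(q,\alpha)$. It is \emph{complete} if $\delta$ is total, and \emph{trim} if every state lies on a path from $s$ to a final state. We write $\Pref(\La)$ for the set of prefixes of words of $\La$, and $\equiv_\La$ for the Myhill-Nerode equivalence.

\begin{definition}
A DFA with a linear order on its states is \emph{monotone} if $p\le q$ implies $pa\le qa$ for every letter $a$ such that both sides are defined. It is \emph{coherent} if it is trim and monotone and, for every letter $a$, the targets of the $a$-transitions form an interval.

A language is \emph{sortable} if it is accepted by a monotone DFA, \emph{ordered} if it is accepted by a complete monotone DFA, and \emph{coherent} if it is accepted by a coherent DFA.
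\end{definition}

In a monotone DFA, $p\alpha<q\alpha$ implies $p<q$ for every word $\alpha$. In a coherent DFA, every word maps every interval of states onto a (possibly empty) interval.

Given an order $\prec$ of the alphabet, a \emph{Wheeler DFA} (WDFA) is a trim monotone DFA in which $s$ is the least state and has no incoming transitions, and in which $a\prec b$ implies $pa<qb$ whenever both sides are defined. Its language is \emph{Wheeler}. We count $\emptyset$ as Wheeler and coherent. Thus
\[
\text{Wheeler}\subseteq\text{coherent}\subseteq\text{sortable},\qquad\qquad \text{ordered}\subseteq\text{sortable}.
\]

\subsection{Chains and Blocks}

A \emph{chain} is a non-empty finite linear order. A map between chains is \emph{monotone} if it preserves $\le$. If the points of a chain are coloured, its \emph{blocks} are its maximal monochromatic intervals, ordered in the obvious way.

\begin{lemma}\label{blocks}
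Let $f:Y\to Y'$ be a monotone map between coloured chains, such that points of different colours have images of different colours. Then $Y'$ has at least as many blocks as $Y$. If the numbers are equal, $f$ maps the $i$-th block of $Y$ into the $i$-th block of $Y'$, for every $i$.
\end{lemma}
\begin{proof}
Choose one point in each block of $Y$. Consecutive chosen points have different colours, so their images lie in strictly increasing blocks. Both statements follow, since any given point can be among those chosen.
\end{proof}

\section{Monotone Automata and Equations}

\subsection{Systems of Equations}

\begin{definition}
A \emph{system} consists of a finite strongly connected directed multigraph, whose vertices are called \emph{sorts}; two distinct sorts $U$ and $V$; a loop $1_V$ at $V$; and finitely many equations, each between two non-empty paths with the same endpoints.

A \emph{solution} assigns a chain to each sort and a monotone map to each edge, so that $1_V$ is the identity, all equations hold, and $|U|<|V|$. It is \emph{grounded} if each of its maps sends the least element to the least element.
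\end{definition}

\begin{lemma}\label{equations}
From a Turing machine one can compute a system that has a grounded solution if the machine halts on the empty input, and has no solution otherwise.
\end{lemma}

\begin{proof}
We may assume that the machine has a one-way infinite tape and returns to the first cell in order to halt. The usual encoding of its configurations gives a finite alphabet $\Gamma$, distinct symbols $\#,\triangleright,\square,\dagger\in\Gamma$, and a map $f:\Gamma^3\to\Gamma\setminus\{\#\}$ with the following property. Define $\gamma(t,i)$ for $t,i\ge0$ by
\begin{gather*}
\gamma(t,0)=\#,\qquad \gamma(0,1)=\triangleright,\qquad \gamma(0,i)=\square\quad(i\ge2),\\
\gamma(t+1,i)=f\bigl(\gamma(t,i-1),\gamma(t,i),\gamma(t,i+1)\bigr)\quad(i\ge1).
\end{gather*}
Then the machine halts if and only if $\gamma(t,1)=\dagger$ for some $t$.

The system has sorts $X,C,V,U$. Besides $1_V$, its edges are
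\begin{gather*}
\sigma,\ \tau,\ e_a:X\to X\quad(a\in\Gamma\cup\{*\}),\qquad n,\ m,\ r:C\to C,\\
c:C\to X,\quad d:X\to C,\quad \iota:V\to C,\quad \kappa:C\to V,\quad p:V\to U,\quad q:U\to V,
\end{gather*}
where $*$ is a new symbol. For a path $w$ and a loop $e$, let $w\vdash e$ abbreviate the equation $we=w$, which says that $e$ fixes every value of $w$. The equations are the following, where $a,a',a''$ range over $\Gamma$:
\begin{align}
&\sigma\tau=\tau\sigma,\qquad nc=c\sigma\tau,\qquad cd=n, \label{E1}\\
&e_a\sigma e_{a'}\sigma e_{a''}\tau\vdash e_{f(a,a',a'')},\qquad
 e_\#\sigma e_a\tau\vdash e_\#\ \ (a\ne\dagger),\qquad
 e_*\sigma\vdash e_*,\qquad e_*\vdash e_\square, \label{E2}\\
&\iota c\vdash e_\#,\qquad \iota c\sigma\vdash e_\triangleright,\qquad \iota c\sigma\sigma\vdash e_*, \label{E3}\\
&\iota\vdash m,\qquad m\,c\,e_\#\,d\vdash m,\qquad mnr=m, \label{E4}\\
&\iota n\kappa=1_V,\qquad \iota\kappa=pq. \label{E5}
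\end{align}
The intention is that $X$ holds the space-time diagram, a point carrying the symbol $a$ when $e_a$ fixes it. The chain $C$ is a clock. By \eqref{E4}, the clock must be able to take a further, reversible step as long as the left border $\#$ persists.

\medskip

\emph{Suppose the machine does not halt}, and take monotone maps satisfying the equations, with $1_V$ the identity. Fix $v\in V$ and put $y_t=v\iota n^t$ and $x_t=y_tc$. By \eqref{E1}, $x_{t+1}=x_t\sigma\tau$.

We show by induction on $t$ that $e_{\gamma(t,i)}$ fixes $x_t\sigma^i$ for every $i$. For $t=0$ this follows from \eqref{E3} and the last two equations of \eqref{E2}. Assume it for $t$. For $i\ge1$, evaluate the first equation of \eqref{E2} at $x_t\sigma^{i-1}$, with $a,a',a''$ the symbols of cells $i-1,i,i+1$. It shows that $e_{\gamma(t+1,i)}$ fixes $x_t\sigma^{i+1}\tau=x_{t+1}\sigma^i$. For $i=0$, evaluate the second equation at $x_t$ with $a=\gamma(t,1)\neq\dagger$. It shows that $e_\#$ fixes $x_{t+1}$.

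Hence $y_t\,c\,e_\#\,d=y_tcd=y_{t+1}$. By \eqref{E4} and induction, $m$ fixes every $y_t$, and therefore $y_{t+1}r=y_t$ for every $t$. Since $n$ is monotone, the sequence $(y_t)$ is monotone, so $y_t=y_{t+1}$ for some $t$. If $t>0$, applying $r$ gives $y_{t-1}=y_t$. Thus $y_0=y_1$. As $v$ was arbitrary, $\iota n=\iota$, and \eqref{E5} gives $pq=1_V$. So $p$ is injective and $|V|\le|U|$. There is no solution.

\medskip

\emph{Suppose the machine halts}, and let $T$ be least with $\gamma(T,1)=\dagger$. Each of our four chains has a least element $\bot$, which all maps preserve. We describe only the other elements.

The chain $X$ has rows $0,\dots,T+1$, followed by a greatest element $\top$. Row $t$ consists of the triples $(t,k,b)$ with $0\le k\le T+2$ and $b\in\{0,1\}$, in lexicographic order, followed by a point $(t,\infty)$. The map $\sigma$ adds one to $k$, sends $(t,T+2,b)$ to $(t,\infty)$, and fixes $(t,\infty)$ and $\top$. The map $\tau$ adds one to $t$ and sends the last row and $\top$ to $\top$. These maps are monotone and commute.

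Say that $\gamma(t,i)$ is \emph{present} at $(t,t+i)$, with the exception that $\#$ is not present in row $T+1$. Say that $*$ is present at $(0,k)$ for $k\ge2$. Nothing else is present. The map $e_a$ sends $(t,k,1)$ to $(t,k,0)$ when $a$ is not present at $(t,k)$, and fixes all other points. It is monotone.

Let $C=\{\bot<0<\dots<T+2\}$, with
\[
tn=\min(t+1,T+2),\qquad tm=\min(t,T+1),\qquad tr=\max(t-1,0).
\]
Put $tc=(t,t,1)$ for $t\le T+1$ and $(T+2)c=\top$. Let $xd$ be the least $t$ with $x<tc$, and let $\top d=T+2$. Finally let $V=\{\bot<v\}$ and $U=\{\bot\}$. Put $v\iota=0$, put $0\kappa=\bot$ and $t\kappa=v$ for $t\ge1$, and let $p$ and $q$ have constant value $\bot$.

Equations \eqref{E1}, \eqref{E3}, and \eqref{E5} are immediate. Consider an equation $w\vdash e_a$ of \eqref{E2}. A value of $w$ that is not of the form $(t,k,1)$ is fixed by $e_a$. A value $(t,k,1)$ arises only if every symbol tested by $w$ was present where it was tested. In that case $a$ is present at $(t,k)$, by the definition of $\gamma$. For the second equation, note that $\#$ occurs only in cell $0$, and that $\gamma(T,1)=\dagger$ prevents the equation from requiring $\#$ in row $T+1$.

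For \eqref{E4}, the map $c\,e_\#\,d$ sends $t$ to $t+1$ when $t\le T$. It sends $T+1$ to $(T+1,T+1,0)d=T+1$. So it preserves the image of $m$, which is the set of fixed points of $m$. The other two equations of \eqref{E4} are clear. We have a grounded solution.
\end{proof}

\subsection{The Automaton of a System}

Given a system, name each prefix of length at least two of each side of each equation by a new edge, and identify the edges naming the two sides of an equation. This preserves the existence of solutions and of grounded solutions. We may therefore assume that every equation is a \emph{triangle} $gh=k$, where $g,h,k$ are edges.

A \emph{simplex} $S$ is a sort, an edge, or a triangle, of dimension $0$, $1$, or $2$ respectively. Its \emph{levels} are $0,\dots,\dim S$. We write $S_i$ for its sort at level $i$, and $S_{ij}$ for its edge from level $i$ to level $j>i$. Thus the triangle $gh=k$ has $S_{01}=g$, $S_{12}=h$, and $S_{02}=k$.

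\begin{definition}\label{automaton}
The DFA $\A$ of a system has a state $(S,i,b)$ for each simplex $S$, level $i$ of $S$, and $b\in\{0,1\}$. For a sort $A$ we shorten $(A,0,b)$ to $(A,b)$. The initial state is $(V,0)$, and the final states are the states $(A,1)$ with $A$ a sort. The letters, with all their transitions, are as follows.
\begin{itemize}
\item[-] For each edge or triangle $S$ and each level $j$, the letter $\inn_{S,j}$ sends $(S_j,b)$ to $(S,j,b)$.
\item[-] For the same $S$ and $j$, the letter $\out_{S,j}$ sends $(S,i,b)$ to
\[
(S_j,0)\ \text{ if } i<j,\qquad (S_j,b)\ \text{ if } i=j,\qquad (S_j,1)\ \text{ if } i>j.
\]
\item[-] For each triangle $S$ and levels $i<j$, the letter $\face_{S,ij}$ sends $(S_{ij},0,b)$ to $(S,i,b)$, and $(S_{ij},1,b)$ to $(S,j,b)$.
\item[-] The letter $\diag$ sends $(V,0)$ to $(1_V,0,0)$, and $(V,1)$ to $(1_V,1,1)$.
\item[-] The letter $\swap$ sends $(U,b)$ to $(V,1-b)$.
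\end{itemize}
\end{definition}

For an edge $g:A\to B$, the word $\inn_{g,0}\out_{g,1}$ leads from $(A,b)$ to $(B,0)$, and $\inn_{g,1}\out_{g,0}$ leads from $(B,b)$ to $(A,1)$. The graph is strongly connected and has at least two sorts, so it follows that $\A$ is trim.

\begin{example}
A chain with $N$ elements will be represented by $N$ copies of $(A,0)$ alternating with $N$ copies of $(A,1)$. A map is represented by interleaving two such sequences. Let $g$ send $1,2,3$ to $1,1,3$. Write $x,x'$ for the states $(g,0,0),(g,0,1)$ and $y,y'$ for $(g,1,0),(g,1,1)$. The rows below show the interleaving and the bits produced by the two $\out$ letters:
\[
\begin{array}{r|cccccccccccc}
 &x&x'&x&x'&y&y'&y&y'&x&x'&y&y'\\ \hline
\out_{g,0}&0&1&0&1&1&1&1&1&0&1&1&1\\
\out_{g,1}&0&0&0&0&0&1&0&1&0&0&0&1
\end{array}
\]
Each row has three blocks of zeros. The copies of $x$ lie in zero-blocks $1,2,3$ of the first row and in zero-blocks $1,1,3$ of the second.
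\end{example}

\begin{lemma}\label{positive}
If the system has a grounded solution, then $\La(\A)$ is ordered.
\end{lemma}

\begin{proof}
For a simplex $S$, form a forest whose nodes are the pairs $(i,x)$, with $i$ a level and $x$ an element of the chain $S_i$. For $i<\dim S$, the parent of $(i,x)$ is $(i+1,xS_{i,i+1})$. List the nodes in post-order, taking roots and siblings in the order of their chains. Since the maps are monotone and the equations hold, each level is listed in its own order, and for $i<j$
\begin{equation}\label{postorder}
(i,x)\text{ precedes }(j,y)\quad\Longleftrightarrow\quad xS_{ij}\le y.
\end{equation}
Replace each node $(i,x)$ by two consecutive states $(S,i,x,0)<(S,i,x,1)$, and call the resulting chain $Q_S$. For a sort $A$, we write its states as $(A,x,b)$.

Each letter of $\A$ is defined on the states of exactly one simplex $S$. We lift it to a total monotone map on $Q_S$.
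\begin{itemize}
\item[-] The letters $\inn$ and $\face$ act as in $\A$ and keep $x$ unchanged. They are order embeddings by \eqref{postorder}.
\item[-] The letter $\out_{S,j}$ sends $(S,i,x,b)$ to $(S_j,xS_{ij},0)$ if $i<j$, and to $(S_j,x,b)$ if $i=j$. If $i>j$ it sends it to $(S_j,y,1)$, where $(j,y)$ is the last node of level $j$ preceding $(i,x)$. Such a node exists because the solution is grounded. Between consecutive nodes $(j,y)$ and $(j,y')$, the post-order lists first some nodes of levels above $j$ and then the proper descendants of $(j,y')$. Before the first node of level $j$ it lists only descendants of that node. Hence the map is monotone.
\item[-] The letter $\diag$ sends $(V,x,b)$ to $(1_V,b,x,b)$. It is monotone by \eqref{postorder}, since $1_V$ is the identity.
\item[-] Let $u_1<u_2<\cdots$ and $v_1<v_2<\cdots$ enumerate $U$ and $V$. The letter $\swap$ sends $(U,u_i,0)$ to $(V,v_i,1)$ and $(U,u_i,1)$ to $(V,v_{i+1},0)$. This is possible because $|U|<|V|$, and it is monotone.
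\end{itemize}

Place the chains $Q_S$ one after another, between two non-final absorbing states $\bot$ and $\top$. Extend a letter defined on $Q_S$ by sending everything below $Q_S$ to $\bot$ and everything above $Q_S$ to $\top$. Take $(V,v_1,0)$ as the initial state, and the states $(A,x,1)$ with $A$ a sort as final states. This DFA is complete and monotone. Forgetting $x$ turns each of its runs into the run of $\A$ on the same word, with $\bot$ and $\top$ standing for ``undefined''. So it accepts $\La(\A)$.
\end{proof}

\subsection{Solutions from Monotone Automata}

We now show that every way of sorting $\La(\A)$ contains a solution.

\begin{lemma}\label{negative}
If $\La(\A)$ is sortable, then the system has a solution.
\end{lemma}

\begin{proof}
Let $\B$ be a monotone DFA accepting $\La(\A)$. For a state $q$ of $\A$, let $J(q)$ be the set of states of $\B$ reached by words that lead to $q$ in $\A$. Since $\A$ is trim, $J(q)$ is non-empty. For the same reason, if $x\in J(q)$ and $q\alpha$ is defined, then $x\alpha$ is defined and belongs to $J(q\alpha)$.

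For a sort $A$, the sets $J(A,0)$ and $J(A,1)$ are disjoint, because the states of the second are final and those of the first are not. Let $R_A$ be their union, ordered as in $\B$, with $J(A,b)$ coloured $b$. Write $[x]$ for the block of $x$ in $R_A$. Call a word \emph{$A$-neutral} if it leads from $(A,b)$ to $(A,b)$ for both values of $b$. By Lemma \ref{blocks},
\begin{equation}\label{neutral}
[x\alpha]=[x]\qquad\text{for every $x\in R_A$ and every $A$-neutral word $\alpha$.}
\end{equation}

For an edge or triangle $S$ and for $y\in J(S,i,b)$, put $h^S_j(y)=[y\,\out_{S,j}]$. This is a block of $R_{S_j}$ whose colour is given by Definition \ref{automaton}, and it depends monotonically on $y$. The word $\inn_{S,j}\out_{S,j}$ is $S_j$-neutral, so
\begin{equation}\label{section}
h^S_j(x\,\inn_{S,j})=[x]\qquad\text{for every }x\in R_{S_j}.
\end{equation}

\begin{claim}\label{functional}
Let $i<j$ be levels of $S$, and let $y\in J(S,i_1,0)$ and $y'\in J(S,i_2,0)$ with $i_1,i_2\le i$. If $h^S_i(y)=h^S_i(y')$, then $h^S_j(y)=h^S_j(y')$.
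\end{claim}

All four blocks have colour $0$. Suppose $h^S_j(y)<h^S_j(y')$. Then a block of colour $1$ lies strictly between them. Take $x$ in that block and let $z=x\,\inn_{S,j}\in J(S,j,1)$. By \eqref{section} and monotonicity, $y<z<y'$. Hence $h^S_i(z)=h^S_i(y)$. But $h^S_i(z)$ has colour $1$, since $j>i$. This contradiction, and the symmetric one, prove the claim.

\begin{claim}\label{faces}
Let $S$ be a triangle, let $g=S_{ij}$, let $y\in J(g,0,0)$, and put $y'=y\,\face_{S,ij}$. Then $h^S_i(y')=h^g_0(y)$ and $h^S_j(y')=h^g_1(y)$.
\end{claim}

Let $(l,k)$ be $(0,i)$ or $(1,j)$. Put $\alpha=\out_{g,l}$ and $\beta=\face_{S,ij}\out_{S,k}$. We must show that $[y\alpha]=[y\beta]$. Both blocks have colour $0$, so if they differ, some block $[x]$ lies strictly between them. The words $\inn_{g,l}\alpha$ and $\inn_{g,l}\beta$ are both $S_k$-neutral. By \eqref{neutral}, the state $z=x\,\inn_{g,l}$ satisfies $[z\alpha]=[z\beta]=[x]$. So $y\alpha<z\alpha$ and $z\beta<y\beta$, or the same holds with $\alpha$ and $\beta$ exchanged. In either case $y<z$ and $z<y$, which is absurd. The claim follows.

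\medskip

\emph{The chains and the maps.} Assign to a sort $A$ the chain $\widehat A$ of blocks of colour $0$ of $R_A$. For an edge $g:A\to B$ and $\xi\in\widehat A$, choose $y\in J(g,0,0)$ with $h^g_0(y)=\xi$, which is possible by \eqref{section}. Put $\xi\widehat g=h^g_1(y)\in\widehat B$. By Claim \ref{functional} this does not depend on the choice of $y$. The map $\widehat g$ is monotone: if $\xi<\xi'$, the chosen states satisfy $y<y'$.

\emph{The equations.} Let $S$ be a triangle $g_1g_2=g_3$ and let $\xi\in\widehat{S_0}$. Apply Claim \ref{faces} to the states chosen to define $\xi\widehat g_1$, $(\xi\widehat g_1)\widehat g_2$, and $\xi\widehat g_3$. We obtain states $y_1,y_3\in J(S,0,0)$ and $y_2\in J(S,1,0)$ with
\begin{align*}
h^S_0(y_1)&=\xi, & h^S_1(y_2)&=\xi\widehat g_1, & h^S_0(y_3)&=\xi,\\
h^S_1(y_1)&=\xi\widehat g_1, & h^S_2(y_2)&=\xi\widehat g_1\widehat g_2, & h^S_2(y_3)&=\xi\widehat g_3.
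\end{align*}
Claim \ref{functional} gives $h^S_2(y_1)=h^S_2(y_2)$ and $h^S_2(y_1)=h^S_2(y_3)$. Hence $\widehat g_1\widehat g_2=\widehat g_3$.

\emph{The identity.} Both $\diag\,\out_{1_V,0}$ and $\diag\,\out_{1_V,1}$ are $V$-neutral. For $x\in J(V,0)$, the state $x\,\diag\in J(1_V,0,0)$ therefore shows that $\widehat{1_V}$ fixes $[x]$.

\emph{The sizes.} Let $g:A\to B$ be an edge. If the first block of $R_B$ has colour $1$, so does the first block of $R_A$. Suppose not. Take $x$ in the first block of $R_A$ and $x'$ in the first block of $R_B$, and put $y=x\,\inn_{g,0}\in J(g,0,0)$ and $z=x'\,\inn_{g,1}\in J(g,1,1)$. The block $h^g_0(y)$ is first and has colour $0$, while $h^g_0(z)$ has colour $1$, so $y<z$. The block $h^g_1(z)$ is first and has colour $1$, while $h^g_1(y)$ has colour $0$, so $z<y$. This is a contradiction. The same argument applies to last blocks. By strong connectivity, $R_U$ and $R_V$ begin with the same colour and end with the same colour.

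Suppose now that $|\widehat V|\le|\widehat U|$. Then $R_V$ has at most as many blocks as $R_U$. The letter $\swap$ maps $R_U$ monotonically into $R_V$ and exchanges the colours. By Lemma \ref{blocks} it maps the first block into the first block, although these have the same colour. Hence $|\widehat U|<|\widehat V|$, and we have a solution.
\end{proof}

\section{Testing Sortability}

\subsection{Is $\La$ Ordered?}

It remains to reduce the alphabet to two letters.

\begin{lemma}\label{binary}
Let $\La\subseteq\{c_1,\dots,c_k\}^*$, and let $\theta$ be the morphism $\theta(c_i)=a^iba^{k+1-i}$. If $\La$ is ordered, so is $\theta(\La)$. If $\theta(\La)$ is sortable, so is $\La$.
\end{lemma}

\begin{proof}
The morphism is injective. Letting $c_i$ act as $\theta(c_i)$ in a monotone DFA for $\theta(\La)$ therefore gives a monotone DFA for $\La$.

Now let $(Q,s,\delta,F)$ be a complete monotone DFA for $\La$. Order $\{-k,\dots,k\}\times Q$ lexicographically, and put it between two absorbing states $\bot$ and $\top$. Define
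\[
(l,q)a=\begin{cases}(l+1,q)&\text{if }l<k,\\ \top&\text{if }l=k,\end{cases}
\qquad\qquad
(l,q)b=\begin{cases}(l-k-1,\,qc_l)&\text{if }l\ge1,\\ \bot&\text{if }l\le0.\end{cases}
\]
Both letters are monotone. The words that return to $l=0$ for the first time are exactly the words $\theta(c_i)$, and $\theta(c_i)$ leads from $(0,q)$ to $(0,qc_i)$. With initial state $(0,s)$ and final states $\{0\}\times F$, the automaton accepts $\theta(\La)$.
\end{proof}

\begin{theorem}\label{main}
From a Turing machine one can compute a DFA over $\{a,b\}$ whose language is ordered if the machine halts on the empty input, and is not sortable otherwise. Consequently, it is undecidable whether the language of a DFA over two letters is ordered, and it is undecidable whether it is sortable.
\end{theorem}

\begin{proof}
Let $\A$ be the automaton of the system given by Lemma \ref{equations}, and compute a DFA for $\theta(\La(\A))$. If the machine halts, its language is ordered by Lemmas \ref{positive} and \ref{binary}. If the language is sortable, then the system has a solution by Lemmas \ref{binary} and \ref{negative}, so the machine halts. The last statement follows because ordered languages are sortable.
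\end{proof}

\begin{corollary}
Both problems are complete for the recursively enumerable sets. There is no computable function $f$ such that every ordered language accepted by an $n$-state DFA over two letters has a monotone DFA with at most $f(n)$ states.
\end{corollary}

\begin{proof}
We can enumerate the (complete) monotone DFAs and test each for equivalence with the input. So both problems are recursively enumerable, and Theorem \ref{main} reduces the halting problem to them. A computable bound $f$ would let us stop the enumeration of monotone DFAs on the instances of that theorem, and hence decide halting.
\end{proof}

\begin{rem}
The theorem survives the conventions of \cite{ADPP21}: that automata are trim, that the initial state is least and has no incoming transitions, and that all transitions entering a state have the same label. Indeed, put $Q_V$ first in Lemma \ref{positive}, and use the language $a^k\theta(\La(\A))$ with initial state $(-k,s)$ in Lemma \ref{binary}. After trimming, the initial state is least. Split every state into adjacent copies, one for each incoming label, and place a fresh copy of the initial state first. This preserves monotonicity. Conversely, if $a^k\theta(\La(\A))$ is sortable, moving the initial state shows that $\theta(\La(\A))$ is sortable.
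\end{rem}

\subsection{Is $\La$ Coherent?}

The letters $\inn$ of Definition \ref{automaton} scatter their targets among other states. Coherence forbids this, and it is exactly what allows a pattern search to keep track of a single interval of states. It asks much less than condition (i), since the target intervals of different letters may overlap.

\begin{example}
The minimum DFA of $ax^*b\mid cx^*d\mid ex^*f$ has an initial state, three states with an $x$-loop, and a final state. Listed in this order, its states make it coherent. The language is not Wheeler for any order of the alphabet. Two of the letters $a,c,e$, say $a$ and $c$, lie on the same side of $x$. Then $ax,cx^2,ax^3,cx^4,\dots$ is co-lexicographically monotone and alternates between two Myhill-Nerode classes, which violates the criterion recalled in Section \ref{wheeler}.
\end{example}

\begin{theorem}\label{coherent}
Let $\La\subseteq\Sigma^*$ be a non-empty regular language, and let $M$ be the transition monoid of its minimum trim DFA. If $\La$ is coherent, it is accepted by a coherent DFA with at most $\sum_{l<|M|}|\Sigma|^l$ states. Hence it is decidable whether a regular language is coherent.
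\end{theorem}

\begin{proof}
Let $\B$ be a coherent DFA for $\La$. For a state $x$ of $\B$, let $\lambda(x)$ be the corresponding state of the minimum DFA. As $\B$ is trim, $x\alpha$ is defined if and only if $\lambda(x)\alpha$ is, and then $\lambda(x\alpha)=\lambda(x)\alpha$.

We first merge adjacent equivalent states, as is done for WDFAs in \cite{ADPP20}. Colour the states by $\lambda$. A letter is defined on all of a block or on none of it. In the first case it maps the block onto a monochromatic interval, hence into a block. So collapsing every block gives a coherent DFA for $\La$, and we may assume that adjacent states have different values of $\lambda$.

We claim that if $\alpha\beta$ and $\beta$ have the same image in $M$, then they act in the same way on $\B$. Both are defined on the same set $Y$ of states, which we may assume non-empty. Colour $x\in Y$ by $\lambda(x)\beta$. The word $\alpha$ maps $Y$ monotonically into $Y$ and preserves colours. By Lemma \ref{blocks} it maps each block of $Y$ into itself. A block of $Y$ is the intersection of $Y$ with an interval of states. By coherence, its image under $\beta$ is an interval. Since $\lambda$ is constant on that interval, it is a single state. Thus $x\alpha\beta=x\beta$ for all $x\in Y$, proving the claim.

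Take a shortest word reaching a given state of $\B$. If two of its suffixes had the same image in $M$, the claim would allow us to shorten it. So its length is less than $|M|$, and the bound follows. To decide coherence, test all linearly ordered DFAs up to this size.
\end{proof}

\section{Logic and Operations for Wheeler Languages}\label{wheeler}

Fix an order $\prec$ of $\Sigma$ and extend it co-lexicographically to finite and left-infinite words. Two words are compared at their first difference from the right, and a proper suffix of a word precedes it. We use the following results of \cite{ADPP21}.
\begin{itemize}
\item[(W1)] If $p<q$ are states of a WDFA, every word reaching $p$ precedes every word reaching $q$.
\item[(W2)] A regular language $\La$ is Wheeler if and only if every monotone sequence in $(\Pref(\La),\prec)$ is eventually constant modulo $\equiv_\La$.
\item[(W3)] Wheeler languages are closed under intersection and under right concatenation with a letter.
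\end{itemize}

\subsection{Cuts}

A \emph{cut} is a regular language that is downward closed in $(\Sigma^*,\prec)$. The downward and upward closures of a regular language are regular, and hence so is its convex hull. A regular convex set is a difference of two cuts. The finite unions of regular convex sets therefore form the Boolean algebra generated by the cuts, which we call $\I$. If $K$ is convex then so is $Ka$, so $\I$ is closed under right concatenation with letters.

Write $\per\beta$ for the left-infinite word $\cdots\beta\beta\beta$, where $\beta\ne\epsilon$, and put $D_\xi=\{\alpha\in\Sigma^*:\alpha\prec\xi\}$. The eventual periodicity in the next lemma is the phenomenon used in \cite{MPPR24} to attach rational endpoints to the states of a WDFA.

\begin{lemma}\label{cuts}
The cuts are $\Sigma^*$ and the sets $D_\xi$, where $\xi$ is finite or has the form $\per\beta\gamma$ with $\gamma$ finite. Every language in $\I$ is Wheeler.
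\end{lemma}

\begin{proof}
Each such $D_\xi$ is downward closed and has finitely many right quotients, so it is a cut. Also $\emptyset=D_\epsilon$. Let $K$ be a cut that is \emph{proper}, meaning different from $\emptyset$ and $\Sigma^*$. Its quotients $Ka^{-1}$ are cuts. If $Ka^{-1}$ is proper, then $K$ contains $\epsilon$ and all words ending in a letter below $a$, and no word ending in a letter above $a$. So at most one quotient is proper. If none is, then $K=D_b$ for the least $b$ with $Kb^{-1}=\emptyset$.

Starting from $K$, pass to the proper quotient for as long as there is one, and write down the letters used from right to left. If the process stops after writing $\gamma$, then $K=D_{b\gamma}$ for some letter $b$. Otherwise it writes a left-infinite word $\xi$ with $K=D_\xi$. This word is eventually periodic because $K$ has finitely many quotients.

For a cut $K$, the inequality $\alpha\preceq\alpha'$ implies $\alpha'^{-1}K\subseteq\alpha^{-1}K$. So every monotone sequence in $\Sigma^*$ is eventually constant modulo $\equiv_K$. The same then holds for Boolean combinations of cuts, and (W2) applies.
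\end{proof}

\subsection{The Characterisations}

View a word $a_1\cdots a_n$ as a structure with positions $0,\dots,n$. Position $i\geq1$ carries the letter $a_i$, and position $0$ carries a new symbol $\#$, smaller than all letters. The signature has a predicate for each symbol, the function $\pre(i)=\max(i-1,0)$, a predicate $\last$ true only of $n$, and the \emph{Burrows-Wheeler order}
\[
i\prec j\quad\Longleftrightarrow\quad a_1\cdots a_i\prec a_1\cdots a_j.
\]

\begin{lemma}\label{qf}
A language $K$ is in $\I$ if and only if there is a quantifier-free formula $\varphi(i)$, not mentioning $\last$, such that $K=\{\alpha:\alpha\models\varphi(|\alpha|)\}$.
\end{lemma}

\begin{proof}
For $\beta\ne\epsilon$, we have $\alpha\prec\alpha\beta$ if and only if $\alpha\prec\per\beta$. Indeed, the sequence $(\alpha\beta^l)_{l\geq0}$ is strictly monotone, and once $l|\beta|>|\alpha|$ the word $\alpha$ compares with $\alpha\beta^l$ as it does with $\per\beta$.

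Finite languages are in $\I$, so in checking atomic formulas we may ignore short words. An equality between terms then has a constant truth value. A letter test on $\pre^k(i)$ defines $\Sigma^*a\Sigma^k\in\I$, and a test for $\#$ defines a finite set. For $k\ge1$, the atom $\pre^{j+k}(i)\prec\pre^j(i)$ defines the union of the sets $D_{\per\beta}\,\beta\gamma$ over all $|\beta|=k$ and $|\gamma|=j$, which is in $\I$. The reverse comparison defines its complement.

Conversely, by Lemma \ref{cuts} it suffices to define each $D_\xi$. If $\xi$ is finite, membership depends only on the symbols at $i,\pre(i),\dots,\pre^{|\xi|}(i)$. Let $\xi=\per\beta\gamma$. For a word that does not end in $\beta\gamma$, membership again depends on boundedly many final symbols. A word $\alpha\beta\gamma$ is in $D_\xi$ if and only if $\alpha\prec\alpha\beta$, that is, $\pre^{|\beta\gamma|}(i)\prec\pre^{|\gamma|}(i)$ at its last position.
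\end{proof}

For a language $K$, let $K^\circ$ be the set of words all of whose prefixes, including $\epsilon$ and the word itself, are in $K$. Let $\ext(K)$ be the complement of the convex hull of $K$ in $(\Sigma^*,\prec)$.

\begin{theorem}\label{logic}
For $\La\subseteq\Sigma^*$, the following are equivalent.
\begin{enumerate}
\item $\La$ is Wheeler.
\item $\La=F\cap G^\circ$ for some $F,G\in\I$.
\item $\La$ is defined by a sentence $\forall i\,\varphi(i)$ with $\varphi$ quantifier-free.
\item $\La$ is obtained from $\{\epsilon\}$ by finitely many applications of the operations
\[
K\cap K',\qquad Ka\ \ (a\in\Sigma),\qquad K^\circ,\qquad \ext(K),\qquad \ext(K^*).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2). We may assume $\La\neq\emptyset$. Take a WDFA for $\La$, and let $H_q$ be the convex hull of the set of words reaching $q$. By (W1), the sets $H_q$ are pairwise disjoint. Let $F$ be the union of the $H_q$ with $q$ final. Let $G$ be the union of $\{\epsilon\}$ and of the sets $H_qa$ for which $qa$ is defined. If $\alpha$ reaches $q$, then $\alpha a\in G$ exactly when $qa$ is defined, and $\alpha\in F$ exactly when $q$ is final. By induction on length, $G^\circ=\Pref(\La)$. Hence $\La=F\cap G^\circ$.

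\medskip

(2) $\Leftrightarrow$ (3). A quantifier-free formula without $\last$ depends only on the prefix ending at $i$. Given $F$ and $G$, take the formulas of Lemma \ref{qf} and use $\varphi=\varphi_G\wedge(\last(i)\to\varphi_F)$. Conversely, given $\varphi$, replace each atom $\last(\pre^k(i))$ with $k\ge1$ by the equivalent $\last(i)\wedge\#(i)$. Setting $\last(i)$ to true and to false yields languages $F$ and $G_0$ in $\I$. The sentence says that the word is in $F$ and its proper prefixes are in $G_0$. Take $G=\{\epsilon\}\cup G_0\Sigma$.

\medskip

(2) $\Rightarrow$ (4). It suffices to generate $\I$. We obtain all singletons, then $\emptyset$, then $\Sigma^*=\ext(\emptyset)$ and the sets $\Sigma^*\gamma$. On convex sets, $\ext$ is complementation. The convex hull of $\beta^*$ is $D_{\per\beta}$, so we obtain $\Sigma^*\setminus D_{\per\beta}=\ext(\{\beta\}^*)$.

Let $\xi=\eta\gamma$, where $\eta$ is $\epsilon$ or $\per\beta$ and $\gamma$ is finite. The complement of $D_\xi$ is the union of $(\Sigma^*\setminus D_\eta)\gamma$ and finitely many sets $\Sigma^*\gamma'$. These are convex and already generated, so $\ext$ and intersection give $D_\xi$. By Lemma \ref{cuts} we now have all cuts. A regular convex set has the form $D\cap\ext(D')$ for cuts $D,D'$. Finally, every member of $\I$ is a finite intersection of complements of regular convex sets.

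\medskip

(4) $\Rightarrow$ (1). The language $\{\epsilon\}$ is Wheeler, and the first two operations preserve Wheeler languages by (W3). Deleting the non-final states from a WDFA for $K$ and trimming gives a WDFA for $K^\circ$, unless this language is empty. For regular $K$, both $\ext(K)$ and $\ext(K^*)$ lie in $\I$, so they are Wheeler by Lemma \ref{cuts}.
\end{proof}

\begin{rem}
The sentences in (3) form an explicit fragment of $FO(<)$. For $i\geq k\geq1$, the atom $\pre^k(i)\prec i$ says that at the last position $j\le i-k$ whose symbol differs from that of $j+k$, the symbol of $j$ is the smaller one. Without $\prec$, the same sentences express the constraints on bounded factors that define the strictly locally testable languages \cite{MP71}, which are known to be Wheeler \cite{BCD25}. So the Burrows-Wheeler order is precisely what must be added to strict local testability to obtain the Wheeler class.
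\end{rem}

\begin{example}
In a word of $ax^*$ or $zx^*$, a position $i$ carrying $x$ satisfies $\pre(i)\prec i$ exactly when the word starts with $a$. This lets a one-variable sentence define $ax^*b\mid zx^*d$. If $z$ is replaced by $c$, the comparison has the same outcome on both branches, and the language is no longer Wheeler \cite{GMS17}.
\end{example}

\section{Conclusions and Open Problems}

The two Wheeler conditions play different roles. The condition that transitions do not cross is strong enough to encode Turing machines in the way states are split, so no effective description of the sortable or ordered languages exists. Requiring the targets of each letter to be consecutive bounds the splitting and makes the class decidable. Ordering these intervals by the alphabet gives a class with a simple logic and a finite set of generating operations.

\medskip

We have not settled the following questions.
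\begin{enumerate}
\item Is it decidable whether a regular language is accepted by an \emph{NFA} satisfying (ii)? Lemma \ref{negative} uses determinism.
\item Path coherence as defined in \cite{GMS17} does not require monotonicity. Does Theorem \ref{coherent} extend to all trim path-coherent DFAs?
\item What is the complexity of deciding coherence? Our size bound is doubly exponential in the size of the minimum DFA.
\item Does the normal form of Theorem \ref{logic} lead to the algebraic characterisation of Wheeler languages asked for in \cite[Section 5, Problem 4]{ADPP21}?
\end{enumerate}

\end{document}
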